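\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tq}{\tilde q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Representation type of parabolic Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erdmann, Santana and Yudin classified the Borel-Schur algebras by representation type, and asked for the corresponding result for the Schur algebra $S(P,r)$ of an arbitrary parabolic subgroup $P$ of $\Gl_n$. We answer this question for all $P$ and $r$, in every characteristic.
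\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p\ge0$. In~\cite{green}, Green attached to each subgroup $G$ of $\Gl_n(\K)$ a subalgebra $S(G,r)$ of the Schur algebra $S(n,r)$, namely the span of the image of $G$ in $\End_\K((\K^n)^{\otimes r})$. Given a composition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $n$ with positive parts, let $P_\lambda$ be the group of invertible block upper triangular matrices with blocks of sizes $\lambda_1,\dots,\lambda_m$. We call
\[
S_\lambda(r):=S(P_\lambda,r),\qquad r\ge1,
\]
a \emph{parabolic Schur algebra}. Its modules are the homogeneous polynomial representations of $P_\lambda$ of degree $r$.

The representation type is known at the two ends of this family. For $m=1$ one gets $S(n,r)$ itself, which was treated by Erdmann~\cite{erdmann} and by Doty, Erdmann, Martin and Nakano~\cite{DEMN}. For $\lambda=(1^n)$ one gets the Borel-Schur algebra $S^+(n,r)$, and here Erdmann, Santana and Yudin proved the following. (For us, tame algebras are of infinite type.)

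\begin{theorem}[\cite{ESY1,ESY2}]\label{borel}
Let $n\ge2$. The algebra $S^+(n,r)$ has finite type if $r=1$, and also if $n=2$ and either $p=0$, or $r\le p$, or $(p,r)\in\{(2,3),(3,4)\}$. It is tame if $(n,r)=(3,2)$ or $(n,r,p)=(2,5,3)$. In all other cases it is wild.
\end{theorem}

The $\tau$-tilting finiteness of $S^+(n,r)$ was later settled by Wang~\cite{wang}. The representation type for the remaining parabolic subgroups was posed as a problem in the introduction of~\cite{ESY2}, and we know of no subsequent work on it. Our main theorem solves this problem. Reversing $\lambda$ replaces $S_\lambda(r)$ by its opposite algebra, so for $m=2$ we may assume $\lambda_1\le\lambda_2$.

\begin{theorem}\label{main}
Let $\lambda$ have $m\ge2$ parts, not all equal to $1$, with $\lambda_1\le\lambda_2$ if $m=2$.
\begin{enumerate}[1)]
\item The algebra $S_\lambda(r)$ has finite representation type in the following cases:
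\begin{enumerate}[(a)]
\item $r=1$;
\item $m=2$ and $r=2$;
\item $p\ne2,3$, $\lambda=(1,b)$ and $r=3$;
\item $p\ne2,3$, $\lambda=(1,2)$ and $r=4$.
\end{enumerate}
\item It is tame in the following cases:
\begin{enumerate}[(a)]
\item $p\ne2$, $m=3$ and $r=2$;
\item $p=3$, $\lambda=(1,2)$ and $r=3$;
\item $p\ne2,3$, $\lambda=(a,b)$ with $a,b\ge2$, and $r=3$;
\item $p\ne2,3$, $\lambda=(1,b)$ with $b\ge3$, and $r=4$.
\end{enumerate}
\item In all other cases it is wild.
\end{enumerate}
\end{theorem}

Thus these algebras are all wild from degree $5$ on. The degrees $2$, $3$, $4$ are shown in the following table, where f, t, w stand for finite, tame, wild.
\[
\begin{array}{l|ccc|ccc|ccc}
 &\multicolumn{3}{c|}{p\ne2,3}&\multicolumn{3}{c|}{p=3}&\multicolumn{3}{c}{p=2}\\
\hfill r&2&3&4&2&3&4&2&3&4\\ \hline
(1,2)&\rm f&\rm f&\rm f&\rm f&\rm t&\rm w&\rm f&\rm w&\rm w\\
(1,b),\ b\ge3&\rm f&\rm f&\rm t&\rm f&\rm w&\rm w&\rm f&\rm w&\rm w\\
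(a,b),\ a,b\ge2&\rm f&\rm t&\rm w&\rm f&\rm w&\rm w&\rm f&\rm w&\rm w\\
m=3&\rm t&\rm w&\rm w&\rm t&\rm w&\rm w&\rm w&\rm w&\rm w\\
m\ge4&\rm w&\rm w&\rm w&\rm w&\rm w&\rm w&\rm w&\rm w&\rm w
\end{array}
\]

As in~\cite{ESY2}, idempotents reduce the problem to a short list of algebras, and wildness is detected by separated quivers and coverings. Unlike Borel-Schur algebras, the algebras considered here are in general not basic, and their quivers may have oriented cycles. We therefore work with projective modules realized inside tensor space. In the two critical modular cases, $r=p=2$ and $r=p=3$, the maps between these modules are spanned by powers of one nilpotent element of $\K\Sigma_p$. This provides a grading, and hence an explicit covering.

To prove that an algebra is not wild we use Tits forms, through the criteria of Bongartz~\cite{bongartz} and of Br\"ustle, de la Pe\~na and Skowro\'nski~\cite{BPS}. The required inequalities are proved by hand. The hardest case is $S_{(1,2)}(3)$ in characteristic $3$, where the Tits form of an infinite covering is estimated by a telescoping argument.

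Section~2 collects the general results that we use. Section~3 describes the projective modules of $S_\lambda(r)$, and Section~4 treats the wild algebras. The algebras of finite and tame type are dealt with in Section~5 when $r!$ is invertible, in Section~6 for $p=2$, and in Section~7 for $p=3$. The cases are assembled in Section~8. For standard facts on quivers and their representations we refer to~\cite{ringel}.

\section{Preliminaries on representation type}

We regard a basic algebra as a finite $\K$-category. Its full subcategories then correspond to the \emph{corners} $eAe$, where $e$ is an idempotent. If $A$ has finite type, or is not wild, then the same holds for every corner of $A$. Representation type is unchanged by Morita equivalence and by passing to the opposite algebra.

\begin{lemma}\label{separated}
Suppose the quiver of $A$ has vertices $x_1\ne x_2$ and $y_1\ne y_2$, four arrows $x_i\to y_j$, and a fifth arrow which starts at some $x_i$ or ends at some $y_j$. Loops are allowed. Then $A$ is wild.
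\end{lemma}
\begin{proof}
A component of the separated quiver properly contains $\widetilde{A}_3$, so $A/\rad^2A$ is wild.
\end{proof}

\begin{lemma}\label{skew}
Let a finite group $G$, of order invertible in $\K$, act on a finite dimensional algebra $\Lambda$. Then $\Lambda$ and $\Lambda\rtimes G$ have the same representation type, and $\Lambda^G$ is a corner of $\Lambda\rtimes G$.
\end{lemma}
\begin{proof}
The algebras $\Lambda$ and $\Lambda\rtimes G$ are separably equivalent, and separable equivalence preserves representation type~\cite[Theorem~6]{peacock}. For the last claim use the idempotent $|G|^{-1}\sum_g g$.
\end{proof}

Let $A$ be a basic algebra whose quiver has no oriented cycles. Its \emph{Tits form} is
\[
q_A(x)=\sum_i x_i^2-\sum_{i\to j}x_ix_j+\sum_{i,j}r_{ij}x_ix_j,
\]
where $r_{ij}$ is the number of relations from $i$ to $j$ in a minimal generating set. It is \emph{weakly positive} (\emph{weakly non-negative}) if it is positive (non-negative) on all non-zero vectors with non-negative integer coordinates. A full subcategory is \emph{convex} if it contains every path between two of its vertices. A connected algebra $A$ as above is \emph{strongly simply connected} if the first Hochschild cohomology of every convex subcategory vanishes. Such an algebra satisfies the separation condition~\cite{skowronski}, and so has a preprojective component.

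\begin{theorem}\label{tits}
Let $A$ be a basic algebra whose quiver has no oriented cycles.
\begin{enumerate}[(a)]
\item If $A$ has finite type, then $q_A$ is weakly positive~\cite{bongartz}. If $A$ is not wild, then $q_A$ is weakly non-negative~\cite{pena}.
\item If $A$ is strongly simply connected and $q_A$ is weakly positive, then $A$ has finite type, and $q_A$ takes the value $1$ on the dimension vector of every indecomposable module~\cite{bongartz}.
\item If $A$ is strongly simply connected and $q_A$ is weakly non-negative, then $A$ is not wild~\cite{BPS}.
\end{enumerate}
\end{theorem}

We apply this to categories whose morphism spaces have dimension at most one. There, a \emph{contour} is a pair of non-zero paths which have the same source, the same target and no other common vertex. A vanishing path of length two gives $r_{ij}\ge1$, and so does a contour whose two paths are the only paths from $i$ to $j$. We write $\tq$ for the form in which only an explicit list of such relations is counted. Then $\tq\le q_A$ on non-negative vectors, so it is enough to verify the hypotheses on the Tits form in (b) and (c) for $\tq$.

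\begin{lemma}\label{ssc}
Let $R$ be a locally bounded category whose quiver has no oriented cycles and whose morphism spaces have dimension at most one. Suppose that every cycle of the underlying graph is an integral combination of contours lying in the convex hull of that cycle. Then every finite connected convex subcategory of $R$ is strongly simply connected.

The hypothesis holds if the quiver is drawn in the plane so that each bounded face is bounded by a contour, and each cycle encloses finitely many vertices, none of them a source or a sink.
\end{lemma}
\begin{proof}
Let $C$ be a finite convex subcategory. A derivation of $C$ which kills the vertex idempotents multiplies each arrow by a scalar. The two paths of a contour are proportional, so the scalars have the same sum along both. Hence their signed sum around any cycle of $C$ is zero, and the derivation is inner.

In the planar case a cycle is the sum of the faces that it encloses. From an enclosed vertex we can follow arrows forwards, and backwards, until we meet the cycle. So this vertex lies in the convex hull.
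\end{proof}

Finally, let $A$ be a basic algebra graded by $\Z$. The associated \emph{covering} has objects $X_t$, for $X$ an object of $A$ and $t\in\Z$. The morphisms $X_t\to Y_{t+d}$ are the morphisms $X\to Y$ of degree $d$. Shifting $t$ is a free action of $\Z$ with quotient $A$.

\begin{theorem}[\cite{gabriel,DS}]\label{covering}
Let an infinite cyclic group $G$ act freely, with finitely many orbits, on the objects of a locally bounded category $R$.
\begin{enumerate}[(a)]
\item If $R/G$ has finite type (is not wild), then every finite full subcategory of $R$ has finite type (is not wild).
\item The converse holds provided there is a finite set of objects which supports a translate of each finite dimensional indecomposable $R$-module.
\end{enumerate}
\end{theorem}

\section{Parabolic Schur algebras}

\subsection{Projective modules and reductions}

Let $E_1\subset\dots\subset E_m=E=\K^n$ be the flag with stabilizer $P_\lambda$, and let $\fp_\lambda$ be the algebra of all endomorphisms of $E$ preserving it. Put $\Gamma^kX=(X^{\otimes k})^{\Sigma_k}$. Since $P_\lambda$ is dense in $\fp_\lambda$, we have $S_\lambda(r)=\Gamma^r\fp_\lambda$. The $j$th column of $\fp_\lambda$ is isomorphic to $E_{c(j)}$, where $c(j)$ is the number of the block containing $j$. Therefore the regular $S_\lambda(r)$-module is the direct sum of the modules
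\[
\Gamma^\beta=\Gamma^{\beta_1}E_{c(1)}\otimes\dots\otimes\Gamma^{\beta_n}E_{c(n)},\qquad \beta_j\ge0,\quad \beta_1+\dots+\beta_n=r.
\]
The module $\Gamma^\beta$ is generated by the weight idempotent $\xi_\beta$, so
\begin{equation}\label{weight}
\Hom(\Gamma^\beta,X)\cong\xi_\beta X,\quad\text{the $\beta$-weight space of $X$.}
\end{equation}
Suppose in particular that each $c$ occurs at most $\lambda_c$ times among $c_1,\dots,c_r$. Then $E_{c_1}\otimes\dots\otimes E_{c_r}$ is projective. The homomorphisms from it to $E_{d_1}\otimes\dots\otimes E_{d_r}$ have as a basis those place permutations which map the first space into the second.

We study $S_\lambda(r)$ through its category of indecomposable projective modules. All arrows point in the direction of homomorphisms. The next result extends the idempotent reduction of~\cite[Section~3]{ESY2}.

\begin{proposition}\label{reduction}
\begin{enumerate}[(a)]
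\item If $\mu$ arises from $\lambda$ by decreasing or deleting parts, then $S_\mu(r)$ is a corner of $S_\lambda(r)$.
\item Reversing $\lambda$ replaces $S_\lambda(r)$ by its opposite algebra.
\item If $\lambda_1=1$, then $S_\lambda(r)$ is a corner of $S_\lambda(r+1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), choose a diagonal idempotent $\epsilon$ with $\epsilon\fp_\lambda\epsilon\cong\fp_\mu$, and use $\epsilon^{\otimes r}$. For (b), reflect matrices in the antidiagonal. In (c) the module $E_1$ is one-dimensional. Hence $E_1\otimes-$ is full and faithful, and it sends $\Gamma^\beta$ to $\Gamma^{\beta+(1,0,\dots,0)}$.
\end{proof}

By (a), we may enlarge the parts of $\lambda$ when computing maps between the modules $\Gamma^\beta$.

When $m=2$ we write $V=E_1$. The \emph{level} of $\Gamma^\beta$, and of its summands, is the sum of the $\beta_j$ over the second block. By~\eqref{weight}, there are no non-zero maps to a lower level.

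\subsection{Two blocks, with $r!$ invertible}\label{generic}

Let $\lambda=(a,b)$, and suppose $p=0$ or $p>r$. Write $L_\nu$ for the Schur functor of a partition $\nu$. Each $\Gamma^\beta$ is a direct sum of the modules
\[
P(\mu;\nu)=L_\mu(V)\otimes L_\nu(E),\qquad |\mu|+|\nu|=r,
\]
where $\mu$ has at most $a$ rows and $\nu$ has at most $b$ rows. The multiplicities are products of Kostka numbers. Since the Kostka matrix is unitriangular, \eqref{weight} shows that $\dim\Hom(P(\mu;\nu),X)$ is the multiplicity of $L_\mu(V)\otimes L_\nu(E/V)$ in the restriction of $X$ to the Levi subgroup. So the $P(\mu;\nu)$ are the indecomposable projectives, and
\begin{equation}\label{LR}
\dim\Hom\bigl(P(\mu;\nu),P(\mu';\nu')\bigr)=\sum_\tau c^{\mu}_{\mu',\tau}\,c^{\nu'}_{\tau,\nu}
\end{equation}
in terms of Littlewood-Richardson coefficients. If $a=1$ we write $P(\nu)$ for $P(\mu;\nu)$. In this case~\eqref{LR} equals $1$ if $\nu'/\nu$ is a horizontal strip, and $0$ otherwise.

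In characteristic zero the next statement is part of the known description of equivariant modules over a polynomial ring by Pieri maps; see~\cite{SS}. We give a proof that also covers $p\ge5$.

\begin{proposition}\label{young}
Let $p\ne2,3$ and $b\ge4$. The quiver of $S_{(1,b)}(4)$ is the Hasse diagram of the partitions of size at most $4$, ordered by inclusion. Its three squares
\[
(1)\subset(2,1),\qquad (2)\subset(3,1),\qquad (1,1)\subset(2,1,1)
\]
are contours.
\end{proposition}
\begin{proof}
Grade $\fp_\lambda$ by putting the diagonal blocks in degree $0$ and the remaining block in degree $1$. As $r!$ is invertible, $\Gamma^r\fp_\lambda$ is generated by the elements $\sum_i1\otimes\dots\otimes u\otimes\dots\otimes1$ with $u\in\fp_\lambda$. It is therefore generated in degrees $0$ and $1$. So arrows join consecutive levels, and~\eqref{LR} gives the quiver.

Let $T$ be a standard tableau of shape $\nu$ and size $l$, and let $e_T\in\K\Sigma_l$ be its seminormal idempotent. Then $P(\nu)\cong e_TE^{\otimes l}\otimes V^{\otimes(4-l)}$. Let $T'$ and $T''$ be obtained from $T$ by deleting the last entry and the last two entries. The path from $T''$ through $T'$ to $T$ is given by multiplication by $e_Te_{T'}=e_T$.

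Choose linearly independent vectors $w_1,\dots,w_{l-2},y$ with $y\in V$, and put $w=w_1\otimes\dots\otimes w_{l-2}\otimes y\otimes y$. Omitting the remaining factors $V$, the path sends $e_{T''}w$ to $e_Tw$. The stabilizer of $w$ is generated by $s=(l-1,l)$, so $e_Tw\ne0$ if and only if $e_T(1+s)\ne0$. Now $e_T(1+s)e_T=(1+\rho^{-1})e_T$, where $\rho$ is the axial distance between the last two entries. In our three squares $\rho$ is $\pm2$ or $\pm3$, so $1+\rho^{-1}\ne0$.
\end{proof}

\subsection{Degree $2$ in characteristic $2$}\label{char2}

Let $r=p=2$ and $\theta=1+(1\,2)\in\K\Sigma_2$. The indecomposable projectives are
\[
[k]=\Gamma^2E_k\quad\text{and}\quad[ij]=E_i\otimes E_j\quad(i\le j),
\]
where $[ii]$ occurs only if $\lambda_i\ge2$. By~\eqref{weight}, each morphism space has a basis consisting of restrictions of $1$ and $\theta$. We grade it by the exponent of $\theta$. In the covering, the non-zero morphism spaces are one-dimensional, and they are the following:
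\begin{equation}\label{table2}
\begin{aligned}
{}[ij]_t&\to[kl]_t&&(i\le k,\ j\le l),&\qquad [ij]_t&\to[kl]_{t+1}&&(j\le k),\\
[k]_t&\to[ij]_t&&(k\le i),& [ij]_t&\to[k]_{t+1}&&(j\le k),\\
[k]_t&\to[l]_t&&(k\le l).
\end{aligned}
\end{equation}
All these maps are powers of $\theta$. Hence \emph{a composite of them is non-zero whenever the morphism space between its end points is non-zero.}

\subsection{Degree $3$ in characteristic $3$}\label{char3}

Let $r=p=3$ and $m=2$. In $\K\Sigma_3$ put
\[
s=(1\,2),\quad c=(1\,2\,3),\quad f^\pm=\tfrac12(1\pm s),\quad \theta=c-c^{-1},\quad\omega=c+c^{-1}.
\]
Then $\theta^2=1+c+c^2$, $\theta^3=0$ and $\theta f^\pm=f^\mp\theta$. The elements $\theta^df^\pm$ with $0\le d\le2$ form a basis of $\K\Sigma_3$. The element $\omega=\theta^2-1$ is a central unit, and $\omega\theta=-\theta$. Consider the following submodules of $E^{\otimes3}$:
\begin{gather*}
T^\pm=f^\pm(E\otimes E\otimes E),\quad M^\pm=f^\pm(E\otimes E\otimes V),\quad N^\pm=\omega f^\pm(V\otimes V\otimes E),\\
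B=\Gamma^3E,\qquad Z=\Gamma^3V.
\end{gather*}
The indecomposable projectives for $\lambda=(1,2)$ are $Z$, $N^+$, $M^+$, $M^-$, $T^+$ and $B$. For $\lambda=(1,3)$ there is also $T^-$. For $\lambda=(2,2)$ they include the first six and $N^-$.

We read off the maps from~\eqref{weight}. The maps from $T^\pm$, $M^\pm$ or $N^\pm$ to $E^{\otimes3}$ have basis $1,\theta,\theta^2$. The maps $V\otimes V\otimes E\to E\otimes E\otimes V$ are spanned by the four permutations outside $\{1,s\}$, or equivalently by $\omega f^\pm$ and $\theta f^\pm$. Because of the factor $\omega$ in the definition of $N^\pm$, they become $1\colon N^\pm\to M^\pm$ and $\theta\colon N^\pm\to M^\mp$. The maps from the three tensor products to $B$ are the multiples of $\sum_{\sigma\in\Sigma_3}\sigma=2\theta^2f^+$. The maps starting at $B$ or $Z$ are multiples of inclusions. Finally, $E\otimes E\otimes V$ and $V\otimes V\otimes E$ have endomorphism algebra $\K f^+\oplus\K f^-$.

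So the category is again graded by the exponent of $\theta$. Its covering consists of two copies of one category, on which $2\Z$ acts with the original category as quotient. This category has objects $T_i,M_i,N_i$ for $i\in\Z$, lying over the sign $(-1)^i$, and $B_i,Z_i$ for even $i$. The non-zero morphism spaces between distinct objects are one-dimensional, and they are the following:
\begin{equation}\label{table3}
\begin{aligned}
N_i&\to M_i,\ M_{i+1},&\qquad N_i,M_i,T_i&\to T_i,\ T_{i+1},\ T_{i+2}&&(i\in\Z),\\
Z_i&\to N_i,\ M_i,\ T_i,\ B_i,& N_i,M_i,T_i&\to B_{i+2},\qquad B_i\to T_i&&(i\text{ even}).
\end{aligned}
\end{equation}
Composites obey the same rule as in Subsection~\ref{char2}.

\section{Parabolic Schur algebras of wild representation type}

\subsection{The algebras $S_{(1,2)}(r)$}

\begin{proposition}\label{wild12}
The algebra $S_{(1,2)}(r)$ is wild for $r\ge5$. If $p=3$ it is wild for $r\ge4$, and if $p=2$ it is wild for $r\ge3$.
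\end{proposition}
\begin{proof}
By Proposition~\ref{reduction}(c), we need only treat the smallest $r$ in each characteristic. In each case we apply Lemma~\ref{separated} to a full subcategory. Let $y$ span $V$. We use the multiplication of the divided power algebra $\bigoplus_k\Gamma^kE$.

\smallskip
\emph{Case $p=0$ or $p\ge7$, with $r=5$.} Take the objects $P(\nu)$ for $\nu=(3)$, $(2,1)$, $(5)$, $(4,1)$, $(3,2)$. By~\eqref{LR}, each of the first two has an arrow to $P(4,1)$ and an arrow to $P(3,2)$. The fifth arrow is $P(3)\to P(5)$.

\smallskip
\emph{Case $p=5$, with $r=5$.} Put $X_1=V^{\otimes2}\otimes\Gamma^3E$ and $Y_1=\Gamma^4E\otimes E$. There are decompositions
\[
V^{\otimes2}\otimes\Gamma^2E\otimes E\cong X_1\oplus X_2,\qquad\Gamma^3E\otimes\Gamma^2E\cong Y_1\oplus Y_2.
\]
They correspond to the decompositions $M^{(2,1)}\cong M^{(3)}\oplus S^{(2,1)}$ and $M^{(3,2)}\cong M^{(4,1)}\oplus S^{(3,2)}$ of permutation modules for symmetric groups. The two Specht modules are simple and projective, and $M^{(4,1)}$ is indecomposable. So there are no maps between $X_1$ and $X_2$, or between $Y_1$ and $Y_2$, and $\End(Y_1)$ is local of dimension $2$.

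The weights $(2,3,0)$ and $(2,2,1)$ have multiplicities $2$ and $3$ in $Y_1$, and multiplicities $3$ and $5$ in $Y_1\oplus Y_2$. By~\eqref{weight}, all four spaces $\Hom(X_i,Y_j)$ are non-zero. Hence the subcategory on these four objects has four arrows $X_i\to Y_j$ and a loop at $Y_1$.

\smallskip
\emph{Case $p=3$, with $r=4$.} Take $F=\Gamma^4E$ together with $V\otimes X$ for $X=B,T^+,M^-,N^+$. There are no maps from $F$ to the other objects. Among $B,T^+,M^-,N^+$, every composite of two non-isomorphisms has degree at least $2$ in $\theta$. So there are arrows to $V\otimes T^+$ from $V\otimes B$, from $V\otimes N^+$ and from $V\otimes M^-$.

The space $\Hom(V\otimes X,F)$ is zero for $X=M^-$. For the other three $X$ it is spanned by multiplication, where we identify $N^+$ with $\Gamma^2V\otimes E$. For $X=T^+$ this map factors through $V\otimes B$. The composite $B\to T^+\to B$ is zero, so $V\otimes B\to F$ is an arrow. The composite $V\otimes N^+\to V\otimes B\to F$ is zero because $y\cdot y^{(2)}=3y^{(3)}=0$. So $V\otimes N^+\to F$ is an arrow as well. These are the five arrows required.

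\smallskip
\emph{Case $p=2$, with $r=3$.} The algebra $\End(\Gamma^2E\otimes E)$ has dimension $2$, and $3$ is invertible. So $\Gamma^2E\otimes E\cong B\oplus L$, where $B=\Gamma^3E$, the module $L$ is indecomposable, and there are no maps between $B$ and $L$. Take $B$, $L$ and
\[
X=\Gamma^2V\otimes E,\qquad Y=V\otimes E\otimes E.
\]
Here $\End(Y)=\K\Sigma_2$ is local. By~\eqref{weight}, the spaces $\Hom(X,Y)$, $\Hom(Y,B)$ and $\Hom(Y,L)$ have dimensions $2$, $1$ and $2$. Comparing levels, we get arrows $X\to Y$, $Y\to B$, $Y\to L$ and a loop at $Y$. Every composite $X\to Y\to B$ vanishes, because $y\cdot y=2y^{(2)}=0$. Since $\Hom(X,B)\ne0$, there is also an arrow $X\to B$. Now take $(x_1,x_2,y_1,y_2)=(X,Y,Y,B)$ in Lemma~\ref{separated}.
\end{proof}

\subsection{The algebras $S_{(2,2)}(r)$ and $S_{(1,3)}(3)$}

\begin{proposition}\label{wild22}
If $p\ne2,3$, then $S_{(2,2)}(3)$ has infinite type and $S_{(2,2)}(4)$ is wild. If $p=3$, then $S_{(2,2)}(3)$ and $S_{(1,3)}(3)$ are wild.
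\end{proposition}
\begin{proof}
Let $p\ne2,3$, and use~\eqref{LR}. For $r=3$, each of $P(2;1)$ and $P(1,1;1)$ maps to each of $P(1;2)$ and $P(1;1,1)$. These four objects form a path algebra of type $\widetilde A_3$. For $r=4$, there is an arrow from each of $P(2;2)$ and $P(1,1;2)$ to each of $P(1;3)$ and $P(1;2,1)$. There is also an arrow $P(2;1,1)\to P(1;2,1)$, so Lemma~\ref{separated} applies.

Let $p=3$. By Theorem~\ref{covering}(a), it suffices to find a wild full subcategory of the covering~\eqref{table3}. For $\lambda=(2,2)$ take
\begin{equation}\label{tree}
M_{-2}\to T_{-2}\to B_0\to T_0\leftarrow M_0\leftarrow N_0\to M_1\leftarrow N_1,\qquad M_{-1}\to T_0 .
\end{equation}
By~\eqref{table3}, this full subcategory has no relations. Its quiver is a tree with three arms, of lengths $1$, $3$ and $4$, so it is wild.

For $\lambda=(1,3)$ take the full subcategory with arrows
\[
N_0\to M_0\to T_0\to T_1,\qquad N_0\to M_1\to T_1,\qquad T_{-1}\to T_0\to B_2\leftarrow Z_2\to N_2\to M_2 .
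\]
It has exactly two relations. The two paths from $N_0$ to $T_1$ agree, and the path from $T_{-1}$ to $B_2$ is zero. On the vector
\[
\begin{array}{cccccccccc}
N_0&M_0&M_1&T_0&T_1&T_{-1}&B_2&Z_2&N_2&M_2\\ \hline
2&6&4&10&6&1&8&6&4&2
\end{array}
\]
its Tits form has the value $313-334+20=-1$. So it is wild by Theorem~\ref{tits}(a).
\end{proof}

\subsection{Three blocks in characteristic $2$}

\begin{proposition}\label{wild3}
If $p=2$, then $S_\lambda(2)$ is wild for $\lambda=(2,1,1)$, $(1,2,1)$ and $(1,1,2)$.
\end{proposition}
\begin{proof}
We use the covering~\eqref{table2}. For $(2,1,1)$ it has the full subcategory
\[
[2]_0\to[23]_0\leftarrow[13]_0\leftarrow[11]_0\to[1]_1\to[11]_1\to[12]_1\to[13]_1,\qquad[1]_1\to[2]_1 .
\]
For $(1,2,1)$ it has the full subcategory
\[
[12]_0\to[22]_0\to[2]_1\to[22]_1,\qquad[1]_1\to[2]_1\to[3]_1 .
\]
Both are trees without relations. The first properly contains $\widetilde E_7$ and the second properly contains $\widetilde D_4$, so both are wild. Now apply Theorem~\ref{covering}(a), and use Proposition~\ref{reduction}(b) for $(1,1,2)$.
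\end{proof}

\section{Finite and tame representation type: the case where $r!$ is invertible}

\subsection{Reduction to tensor powers}

Let $U_m$ be the algebra of upper triangular $m\times m$ matrices. It is Morita equivalent to $\fp_\lambda$. The tensor products which appear in the next proof fall under the classification of Leszczy\'nski and Skowro\'nski~\cite{L,LS}. We include the short verifications.

\begin{proposition}\label{tensor}
Suppose $p=0$ or $p>r$. Then $S_\lambda(r)$ has finite type if $(m,r)=(2,2)$, and it is not wild if $(m,r)$ is $(3,2)$ or $(2,3)$.
\end{proposition}
\begin{proof}
We have $S_\lambda(r)=(\fp_\lambda^{\otimes r})^{\Sigma_r}$. By Lemma~\ref{skew}, it is enough to prove the assertions for $U_m^{\otimes r}$. The algebra $U_2^{\otimes2}$ is the commutative square, which has finite type.

The algebra $U_3^{\otimes2}$ is the commutative $3\times3$ grid, and it is strongly simply connected by Lemma~\ref{ssc}. Write $a,b,c,d,o$ for the coordinates $x_{12},x_{21},x_{23},x_{32},x_{22}$. Counting the four squares as relations, we get
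\begin{align*}
4\tq={}&(2x_{11}-a-b+o)^2+(2x_{33}-c-d+o)^2+(2x_{13}-a-c)^2+(2x_{31}-b-d)^2\\
&+(a+c-o)^2+(b+d-o)^2+(a-b)^2+(c-d)^2 .
\end{align*}
So Theorem~\ref{tits}(c) applies.

By Lemma~\ref{skew} again, $U_2^{\otimes3}$ has the same type as $(U_2^{\otimes2}\rtimes\Sigma_2)\otimes U_2$. The basic algebra $D$ of $U_2^{\otimes2}\rtimes\Sigma_2$ has four arrows $s_\pm\to o\to t_\pm$, and the two paths from $s_\pm$ to $t_\mp$ are zero. The quiver of $D\otimes U_2$ consists of two copies of this quiver, the second marked by primes, and an arrow $x\to x'$ for each vertex $x$. It is the union of four square contours with the common arrow $o\to o'$. Each cycle is a combination of at most two squares and contains all their vertices, so Lemma~\ref{ssc} applies.

Count the four squares and the four zero paths of length two, and name the coordinates after the vertices. Then
\[
2\tq=\sum\Bigl[\bigl(s+t-t'-o+\tfrac{o'}2\bigr)^2+\bigl(s-s'+\tfrac{o'}2\bigr)^2+\bigl(s'+t'-\tfrac{o'}2\bigr)^2+\bigl(t-\tfrac{o'}2\bigr)^2+2st'\Bigr],
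\]
where the sum is over the two choices $(s,s',t,t')=(s_\pm,s'_\pm,t_\mp,t'_\mp)$. So $\tq$ is weakly non-negative, and Theorem~\ref{tits}(c) applies again.
\end{proof}

\subsection{The algebras $S_{(1,b)}(3)$ and $S_{(1,b)}(4)$}

\begin{proposition}\label{onebee}
Let $p\ne2,3$. Then $S_{(1,b)}(3)$ and $S_{(1,2)}(4)$ have finite type, and $S_{(1,b)}(4)$ is tame for $b\ge3$.
\end{proposition}
\begin{proof}
The category $A$ of Proposition~\ref{young} is strongly simply connected by Lemma~\ref{ssc}. For $r\le4$, the algebra $S_{(1,b)}(r)$ corresponds to the convex subcategory of partitions with at most $b$ rows and size at most $r$. Name the coordinates as follows:
\[
\begin{array}{ccccc|ccc|cc|c|c}
4&31&22&211&1111&3&21&111&2&11&1&\emptyset\\ \hline
x_1&x_2&x_3&x_4&x_5&y_1&y_2&y_3&z_1&z_2&d&e
\end{array}
\]
There is one relation for each square. There is also one for each path of length two which adds two boxes to the same column. These relations give
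\begin{align*}
\tq={}&\textstyle\sum x_i^2+\sum y_i^2+\sum z_i^2+d^2+e^2\\
&-(x_1+x_2)y_1-(x_2+x_3+x_4)y_2-(x_4+x_5)y_3\\
&-(y_1+y_2)z_1-(y_2+y_3)z_2-(z_1+z_2)d-de\\
&+(x_2+x_4)z_1+(x_3+x_4+x_5)z_2+(y_2+y_3)d+z_2e .
\end{align*}
Expanding, one checks that $\tq=\frac14Q+ex_2+(2d-e)x_4$, where
\begin{align*}
Q={}&(2x_1-y_1)^2+(2x_2-y_1-y_2+z_1-e)^2+(2x_3-y_2+z_2)^2\\
&+(2x_4-y_2-y_3+z_1+z_2-2d+e)^2+(2x_5-y_3+z_2)^2\\
&+\tfrac12(2y_1-y_2-z_1-e)^2+\tfrac12(2y_3-y_2+z_1+e)^2+(z_1-z_2-e)^2 .
\end{align*}
Take a non-negative vector. If $e\le2d$, then $\tq\ge0$. If $e>2d$, then $\tq$ exceeds its value at $e=0$ by $e(e-d+z_2)>0$. So $A$ is not wild, by Theorem~\ref{tits}(c). Moreover, if $\tq=0$, then all eight squares in $Q$ vanish and $ex_2=0$.

Suppose that $\tq=0$ and that all $x_i$ are zero. The first square gives $y_1=0$, and the sixth gives $y_2=z_1=e=0$. Then $z_2=y_3=d=0$ as well.

Suppose instead that $\tq=0$ and $x_4=x_5=y_3=0$. The fifth, eighth, seventh, sixth and second squares give in turn
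\[
z_2=0,\qquad z_1=e,\qquad y_2=2e,\qquad y_1=2e,\qquad x_2=2e .
\]
As $ex_2=0$, we get $e=0$, and again the whole vector is zero. By Theorem~\ref{tits}(b), the algebras $S_{(1,b)}(3)$ and $S_{(1,2)}(4)$ have finite type.

Finally, consider the partitions of sizes $2$, $3$ and $4$ with at most three rows. In this subcategory all paths have length at most two. So the listed relations are all the relations, and its Tits form is the restriction of $\tq$. This form vanishes at $x=(1,2,1,1,0)$, $y=(2,3,1)$, $z=(1,1)$. By Theorem~\ref{tits}(a), $S_{(1,b)}(4)$ has infinite type for $b\ge3$.
\end{proof}

\section{Finite representation type: the algebras $S_{(a,b)}(2)$ over a field of characteristic $2$}

\begin{proposition}\label{finite2}
If $p=2$ and $m=2$, then $S_\lambda(2)$ has finite type.
\end{proposition}
\begin{proof}
We may assume that both parts of $\lambda$ are at least $2$. Let $R$ be the covering~\eqref{table2}. We write
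\[
a_t=[11]_t,\quad m_t=[12]_t,\quad n_t=[22]_t,\quad u_t=[1]_t,\quad w_t=[2]_t,
\]
both for its objects and for the corresponding coordinates. The arrows of $R$ are
\[
u_t\to a_t\to u_{t+1},\qquad w_t\to n_t\to w_{t+1},\qquad u_t\to w_t,\qquad a_t\to m_t\to n_t .
\]
This quiver is a ladder. Its faces are the contours from $u_t$ to $n_t$ and from $a_t$ to $w_{t+1}$, and its only inner vertices are the $m_t$. So Lemma~\ref{ssc} applies. Count these contours and the zero paths from $u_t$ to $u_{t+1}$ and from $w_t$ to $w_{t+1}$. On vectors of finite support we get
\begin{align*}
\tq=\sum_t\bigl[\,&a_t^2+m_t^2+n_t^2+u_t^2+w_t^2-a_t(u_t+u_{t+1})-n_t(w_t+w_{t+1})\\
&-m_t(a_t+n_t)-u_tw_t+u_tn_t+a_tw_{t+1}+u_tu_{t+1}+w_tw_{t+1}\bigr]\\
=\sum_t\bigl[\,&\tfrac14(2m_t-a_t-n_t)^2+\tfrac14(a_t+n_t-u_{t+1}-w_t)^2\\
&+\tfrac18(2a_t-2n_t-2u_t-u_{t+1}+w_t+2w_{t+1})^2+\tfrac18(u_{t+1}-w_t)^2\\
&+\tfrac12u_t(u_{t+1}+w_{t+1})+\tfrac12w_t(u_{t-1}+w_{t-1})\bigr].
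\end{align*}
Thus $\tq\ge0$ on non-negative vectors. Suppose $\tq=0$. Then $u_{t+1}=w_t$ for all $t$. If some $u_t$ is non-zero, take the largest such $t$. The second and third squares give $a_t+n_t=0$ and $a_t-n_t=u_t>0$, which is impossible. So all $u_t$ and $w_t$ vanish, and then so do the other coordinates. By Theorem~\ref{tits}(b), every finite convex subcategory of $R$ has finite type, and $\tq\le1$ on the dimension vector of every indecomposable module.

Consider such a dimension vector. Deleting $u_t$ and $w_t$ disconnects the quiver, so the integers $t$ with $u_t+w_t>0$ form an interval. Each inner point of this interval contributes at least $\frac12$ to the last line of the formula for $\tq$. Hence the interval has at most four elements. The supports of indecomposable modules are therefore bounded up to shift, and Theorem~\ref{covering}(b) completes the proof.
\end{proof}

\section{Tame representation type: the algebra $S_{(1,2)}(3)$ over a field of characteristic $3$}

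Let $R$ be the part of the covering~\eqref{table3} that belongs to $\lambda=(1,2)$. Its arrows are
\[
Z_i\to N_i\to M_i\to T_i,\qquad Z_i\to B_i\to T_i,\qquad N_{i-2}\to M_{i-1}\to T_i,\qquad T_{i-2}\to B_i,
\]
where $i$ runs over the even integers. There is a contour from $Z_i$ to $T_i$, and there is a contour
\[
N_{i-2}\to M_{i-1}\to T_i,\qquad N_{i-2}\to M_{i-2}\to T_{i-2}\to B_i\to T_i .
\]
These contours form a planar strip, in which consecutive faces are glued alternately along $B_i\to T_i$ and along $N_i\to M_i\to T_i$. The only inner vertices are the $M_i$ with $i$ even, so Lemma~\ref{ssc} applies. In addition, the paths
\[
Z_{i-2}\to N_{i-2}\to M_{i-1},\qquad B_{i-2}\to T_{i-2}\to B_i,\qquad M_{i-3}\to T_{i-2}\to B_i
\]
are zero. Let $\tq$ be the form which counts these five families of relations.

\subsection{The Tits form}

\begin{lemma}\label{nonneg}
The form $\tq$ is non-negative on non-negative vectors of finite support.
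\end{lemma}
\begin{proof}
For even $i$, let $a,b,u,v,d,z$ be the coordinates at $T_i,B_i,M_i,M_{i-1},N_i,Z_i$. Put $\alpha=a-b-v$ and $\sigma=a+z$. A prime means that $i$ is replaced by $i-2$, and all sums are over even $i$. We write $x_+=\max(x,0)$. Then
\begin{align*}
\tq=\sum\bigl[\,&a^2+b^2+u^2+v^2+d^2+z^2-a(b+u+v)-ud-dz-bz+az\\
&-b\alpha'-v(d'-z')+ad'\bigr]\\
=\sum\bigl[\,&(u-\tfrac{a+d}2)^2+\tfrac12(d-\tfrac\sigma2)^2+\tfrac14z^2+\tfrac23(b-\tfrac34\sigma)^2\\
&+(v-\tfrac{a+d'-z'}2)^2+\tfrac12az'+\tfrac13b^2-b\alpha'+\tfrac12ad'\bigr].
\end{align*}
If $w=\frac a2-v$ is positive, then $(w+\frac{d'-z'}2)^2\ge w^2-wz'\ge w^2-\frac12az'$. Hence $\tq\ge\sum(g+k)$, where
\[
g=\tfrac12(d-\tfrac\sigma2)^2+\tfrac14z^2+\tfrac23(b-\tfrac34\sigma)^2+(\tfrac a2-v)_+^2,\qquad k=\tfrac13b^2-b\alpha'+\tfrac12ad' .
\]
Define
\[
f=\tfrac58\alpha_+^2+\tfrac18(\alpha-2d)_+^2,\qquad h=\tfrac19(b-\tfrac32a)_+^2 .
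\]
We shall prove that
\begin{equation}\label{two}
g\ge f+h\qquad\text{and}\qquad k+f'+h\ge0 .
\end{equation}
Together these give $g+k\ge f-f'$. Since $\sum(f-f')=0$, the lemma follows.

For the first inequality, suppose $\alpha>0$. Then $b<a$, so $h=0$. As $\sigma\ge\alpha$, the first term of $g$ is at least $\frac18(\alpha-2d)_+^2$. Moreover,
\[
(\tfrac34\sigma-b)+(\tfrac a2-v)_+\ge\alpha+\tfrac14a+\tfrac34z\ge\tfrac54\alpha .
\]
By the Cauchy-Schwarz inequality, the last two terms of $g$ add up to at least $\frac25(\frac54\alpha)^2=\frac58\alpha^2$. So $g\ge f$. If instead $\alpha\le0$, then $f=0$, and the Cauchy-Schwarz inequality gives
\[
9h\le(b-\tfrac34a)^2=\bigl((b-\tfrac34\sigma)+\tfrac34z\bigr)^2\le(\tfrac32+\tfrac94)\,g .
\]
So $h\le g$.

The second inequality in~\eqref{two} is clear if $\alpha'\le0$. Let $\alpha'>0$ and put $\mu=\min(a,\alpha')$. Since $x_+^2\ge2\mu x-\mu^2$ for all real $x$, we have
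\[
\tfrac18(\alpha'-2d')_+^2+\tfrac12ad'\ge\tfrac18(2\mu\alpha'-\mu^2)=\tfrac18\alpha'^2-\tfrac18(\alpha'-a)_+^2 .
\]
Therefore
\[
k+f'\ge\tfrac13(b-\tfrac32\alpha')^2-\tfrac1{18}(\tfrac32\alpha'-\tfrac32a)_+^2 .
\]
Finally $(\frac32\alpha'-\frac32a)_+^2\le2(\frac32\alpha'-b)^2+2(b-\frac32a)_+^2$. Hence $k+f'\ge-h$, as required.
\end{proof}

\subsection{Supports of indecomposable modules}

Removing $N_1$ from~\eqref{tree} leaves a full subcategory $C$ of $R$ which is a path algebra of type $\widetilde E_7$. We split $R$-modules along $C$, by the usual argument for one-point extensions of tame hereditary algebras (compare~\cite{ringel}). Modules are taken to be covariant functors.

The minimal imaginary root $\delta$ of $C$ and the defect $\partial=\langle\delta,-\rangle$ on the simple modules are as follows:
\[
\begin{array}{c|cccccccc}
&M_{-2}&T_{-2}&B_0&T_0&M_0&N_0&M_1&M_{-1}\\ \hline
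\delta&1&2&3&4&3&2&1&2\\
\partial&1&1&1&-4&1&2&-1&2
\end{array}
\]
An indecomposable $C$-module is preprojective exactly when its defect is negative.

\begin{lemma}\label{support}
The indices of any two objects in the support of a finite dimensional indecomposable $R$-module differ by at most $5$.
\end{lemma}
\begin{proof}
Let $R^+$ be the set of objects of index at least $2$. Let $R^-$ be the set of all other objects outside $C$. No arrow joins $R^-$ and $R^+$.

The arrows between $R^-$ and $C$ all point into $C$, and they start at $N_{-2}$, $B_{-2}$, $M_{-3}$ or $Z_0$. The arrows between $C$ and $R^+$ all point out of $C$, and they end at $B_2$ or $T_2$. Restrict to $C$ the projective modules of the first four objects and the injective modules of the last two. By~\eqref{table3} the restrictions are indecomposable and multiplicity-free, with the following supports and defects:
\[
\begin{array}{l|l|r}
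\text{module}&\text{support in }C&\partial\\ \hline
\Hom(N_{-2},-)&M_{-2},\ T_{-2},\ B_0,\ T_0,\ M_{-1}&1\\
\Hom(B_{-2},-),\ \Hom(M_{-3},-)&T_{-2}&1\\
\Hom(Z_0,-)&B_0,\ T_0,\ M_0,\ N_0&0\\
\Hom(-,B_2)^*&T_0,\ M_0,\ N_0&-1\\
\Hom(-,T_2)^*&T_0,\ M_0,\ N_0,\ M_1&-2
\end{array}
\]

Let $X$ be a finite dimensional $R$-module. Write $X|_C=X'\oplus X''$, where $X'$ is preprojective and $X''$ has no preprojective summand. The four restricted projectives admit no non-zero map to $X'$. By Yoneda's lemma, the arrows entering $C$ therefore have their images in $X''$. Dually, $X''$ admits no non-zero map to the two restricted injectives, so the arrows leaving $C$ annihilate $X''$. Consequently $X$ is the direct sum of the two submodules
\[
X|_{R^-}\oplus X''\qquad\text{and}\qquad X'\oplus X|_{R^+}.
\]
If $X$ is indecomposable, it vanishes on $R^-$ or on $R^+$. Applying this to all translates of $X$, we see that for no even $i$ does its support contain both an index $\le i-3$ and an index $\ge i+2$.
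\end{proof}

\begin{proposition}\label{tame3}
If $p=3$, then $S_{(1,2)}(3)$ is tame.
\end{proposition}
\begin{proof}
By Lemma~\ref{nonneg} and Theorem~\ref{tits}(c), no finite convex subcategory of $R$ is wild. Every finite set of objects lies in such a subcategory. So $S_{(1,2)}(3)$ is not wild, by Lemma~\ref{support} and Theorem~\ref{covering}(b). Since $R$ contains $C$, the algebra has infinite type by Theorem~\ref{covering}(a).
\end{proof}

\section{Proof of the main theorem}

We use Proposition~\ref{reduction} throughout. The algebra $S_\lambda(1)=\fp_\lambda$ is Morita equivalent to $U_m$, so it has finite type. Let $r\ge2$.

Suppose $m\ge3$. Then $S^+(m,r)$ is a corner of $S_\lambda(r)$. By Theorem~\ref{borel}, $S_\lambda(r)$ has infinite type, and it is wild unless $(m,r)=(3,2)$. In that case it is tame for $p\ne2$, by Proposition~\ref{tensor}. It is wild for $p=2$ by Proposition~\ref{wild3}, because some part of $\lambda$ is at least $2$.

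Now let $\lambda=(a,b)$ with $a\le b$ and $b\ge2$. For $r=2$ the algebra has finite type, by Propositions~\ref{tensor} and~\ref{finite2}. For $r\ge3$ we use that $S_{(1,2)}(r)$ is a corner of $S_\lambda(r)$. By Proposition~\ref{wild12}, only the following two cases remain.
\begin{itemize}
\item $p=3$ and $r=3$. The algebra is tame for $\lambda=(1,2)$, by Proposition~\ref{tame3}. For every other $\lambda$ it has $S_{(1,3)}(3)$ or $S_{(2,2)}(3)$ as a corner, and is wild by Proposition~\ref{wild22}.
\item $p\ne2,3$ and $r\in\{3,4\}$. For $a=1$ the type is given by Proposition~\ref{onebee}. For $a\ge2$ the algebra is tame if $r=3$, by Propositions~\ref{tensor} and~\ref{wild22}, and it is wild if $r=4$, by Proposition~\ref{wild22}.
\end{itemize}
This proves Theorem~\ref{main}.\qed

\end{document}
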